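\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LC}{\Lambda_{\mathrm{Cr}}}
\newcommand{\LS}{\Lambda_{\mathrm{Sieg}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\vol}{vol}

\title[Five-term progressions along most shifts of the primes]{Quasipolynomial bounds for five-term progressions along most shifts and dilates of the primes}
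\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\subseteq\{1,\ldots,N\}$ have density $\delta\ge\exp(-(\log N)^c)$. We prove that for all but $O((\log(2/\delta))^{C})$ primes $q\le\exp((\log N)^c)$, the set $A$ contains a five-term arithmetic progression with common difference $p-q$ for some prime $p$. The same holds for differences $j(p-1)$, for all but that many multipliers $j$, and for progressions of every fixed length. For the shifts $q$, the density range and the number of exceptions are both optimal up to the values of $c$ and $C$. This strengthens the conclusion of the recent quasipolynomial form of Szemer\'edi's theorem, which is one of our inputs. The new ingredient is a bound for the Gowers norms of a product of balanced sieve weights which decays exponentially in the number of factors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

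Write $[N]=\{1,\ldots,N\}$, and let $r_k(N)$ be the maximum size of a subset of $[N]$ with no nonconstant $k$-term arithmetic progression. Roth \cite{Rot53} (for $k=3$) and Szemer\'edi \cite{Sze75} (in general) showed that $r_k(N)=o(N)$, and Gowers \cite{Gow01} saved a power of $\log\log N$ for every $k$. Green and Tao \cite{GT17} later saved a power of $\log N$ for $k=4$, and Kelley and Meka \cite{KM23} saved a factor $\exp((\log N)^c)$ for $k=3$.

For five terms, Leng, Sah, and Sawhney \cite{LSS24a} proved
\begin{equation}\label{eq:LSS}
r_5(N)\ll N\exp(-(\log\log N)^c),
\end{equation}
and they extended this to all $k$ in \cite{LSS24b}. A recent preprint of OpenAI \cite{OAI26} establishes
\begin{equation}\label{eq:OAI}
r_k(N)\ll_k N\exp(-(\log N)^{c_k}).
\end{equation}
The shape of \eqref{eq:OAI} is best possible; for instance, Rankin \cite{Ran61} showed that $r_5(N)\ge N\exp(-O((\log N)^{1/3}))$.

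One can still ask for more information about the progression at the same density. A classical requirement is that its common difference be a shifted prime. For two terms this goes back to S\'ark\"ozy \cite{Sar78}, and Green \cite{Gre24} obtained a power saving. For longer progressions the qualitative theory is due to Frantzikinakis, Host, and Kra \cite{FHK07} and Wooley and Ziegler \cite{WZ12}. Quantitative results were given by Tao and Ter\"av\"ainen \cite{TT25} and, for polynomial progressions, by Krause, Mousavi, Tao, and Ter\"av\"ainen \cite{KMTT26}.

We show that a density of the shape \eqref{eq:OAI} already forces such a difference, for all but very few choices of the shift or of a dilation. Common differences are always positive in this paper.

\begin{definition}\label{def:exceptional}
Fix $k\ge3$ and let $A\subseteq[N]$. A prime $q$ is an \emph{exceptional shift} for $A$ if no $k$-term progression in $A$ has common difference $p-q$ with $p$ prime. A positive integer $j$ is an \emph{exceptional multiplier} for $A$ if no $k$-term progression in $A$ has common difference $j(p-1)$ with $p$ prime.
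\end{definition}

\begin{theorem}\label{thm:main}
Let $k=5$, or more generally fix any $k\ge3$. There are $c\in(0,1)$ and $C\ge1$ such that the following holds for all large $N$. Put $H=\exp((\log N)^c)$, and let $A\subseteq[N]$ have density $\delta\ge1/H$. Then:
\begin{itemize}
\item each interval $I\subseteq[N]$ of length at most $H$ contains at most $C(\log(2/\delta))^C$ exceptional shifts;
\item there are at most $C(\log(2/\delta))^C/\log\log N$ exceptional multipliers $j\le H$.
\end{itemize}
\end{theorem}

Thus $A$ contains progressions with differences $p-q$ and $j(p-1)$ where $q$ and $j$ are polylogarithmic in $1/\delta$. In the range $\delta\ge\exp(-(\log\log N)^{c'})$ of \eqref{eq:LSS}, with $c'$ small, no multiplier $j\le H$ is exceptional.

\begin{remark}
Theorem~\ref{thm:main} implies a bound of the form \eqref{eq:OAI}, but it uses \eqref{eq:OAI} and does not improve the exponent $c_k$. Exceptional shifts really occur, as we show below. We expect that exceptional multipliers do not, and in particular that one may take $j=1$ in the whole range of Theorem~\ref{thm:main}. We have not been able to prove this.
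\end{remark}

The argument works with any bound in Szemer\'edi's theorem. For $\delta\in(0,1]$ define
\[L_k(\delta)=\log\min\{M\ge1\colon r_k(M)<\delta M\}.\]
The next statement does not depend on \cite{OAI26}.

\begin{theorem}\label{thm:transfer}
Fix $k\ge3$. There is $c\in(0,1)$ such that the following holds for all large $N$. Put $H=\exp((\log N)^c)$, let $\delta\in(0,1]$, and suppose that $L:=L_k(\delta/2)\le(\log N)^c$. Let $A\subseteq[N]$ satisfy $|A|\ge\delta N$.
\begin{enumerate}
\item[(i)] The number of exceptional multipliers $j\le H$ is $O_k(L/\log\log N)$.
\item[(ii)] An interval $I\subseteq[N]$ of length at most $H$ contains $O_k(L^2)$ exceptional shifts. If $I\subseteq(x,2x]$, their number is
\[O_k\bigg(\frac{L}{\log(2+\min(x/L,\log N))}\bigg).\]
\item[(iii)] Conversely, let $\delta\le1/4$ and let $\cQ$ be any set of primes with $\sum_{q\in\cQ}\log q\le L_k(4\delta)$. Then there is $A\subseteq[N]$ with $|A|\ge\delta N$ for which every $q\in\cQ$ is an exceptional shift.
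\end{enumerate}
\end{theorem}

For small $\delta$ and $L^2\le x\le\log N$, parts (ii) and (iii) show that the largest possible number of exceptional shifts in $(x,2x]$ lies between $\lfloor L_k(4\delta)/\log(2x)\rfloor$ and $O_k(L_k(\delta/2)/\log x)$. Rankin's bound says that $L_5(\delta)\gg(\log(1/\delta))^3$. So for $k=5$ there can be $(\log(1/\delta))^{3-o(1)}$ exceptional shifts in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:transfer}]
By \cite[Theorem~1.1]{OAI26} there is $A_k\ge1$ such that every subset of $[M]$ of density at least $\alpha$ contains a $k$-term progression once $\log M\ge A_k(2+\log(1/\alpha))^{A_k}$. Hence $L_k(\delta/2)\ll_k(\log(2/\delta))^{A_k}$. The hypothesis of Theorem~\ref{thm:transfer} therefore holds if the constant in Theorem~\ref{thm:main} is small enough, and (i) and (ii) give the result.
\end{proof}

The main new estimate concerns Gowers norms, which we normalize as follows.

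\begin{definition}\label{def:gowers}
For $k\ge2$ and finitely supported $\psi\colon\Z\to\C$, set
\[\norm{\psi}_{U^k(\Z)}^{2^k}=\sum_{m\in\Z}\sum_{h\in\Z^k}\prod_{\omega\in\{0,1\}^k}\mathcal{C}^{|\omega|}\psi(m+\omega\cdot h),\]
where $\mathcal{C}$ is complex conjugation. For $\psi$ defined on $[M]$, set $\norm{\psi}_{U^k[M]}=M^{-(k+1)/2^k}\norm{\psi\one_{[M]}}_{U^k(\Z)}$.
\end{definition}

\begin{proposition}\label{prop:product}
Fix $k\ge2$ and let $M$ be large. Let $1\le J\le(\log M)^{1/4}$, $n=2^kJ$, and $R\ge2$. Let $\cP$ be a set of primes $p$ with $nR\le p\le\exp((\log M)^{1/4})$. Given residues $c_{i,p}\in\Z/p\Z$ for $i\in[J]$ and $p\in\cP$, define
\begin{equation}\label{eq:nu}
\nu_i(m)=\prod_{p\in\cP}\frac{p}{p-1}\one_{m\not\equiv c_{i,p}\ (\mathrm{mod}\ p)}.
\end{equation}
Let $\cP'$ consist of those $p\in\cP$ for which $c_{1,p},\ldots,c_{J,p}$ are not all distinct. Then
\[\bigg\lVert\prod_{i=1}^J(1-\nu_i)\bigg\rVert_{U^k[M]}\ll_k(R-1)^{-J}\exp(O_k(\cE))+\exp(-(\log M)^{1/3}),\]
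where
\begin{equation}\label{eq:E}
\cE=J^2R^{2^k}\sum_{p\in\cP}\frac1{p^2}+n(R+1)^n\sum_{p\in\cP'}\frac1p.
\end{equation}
\end{proposition}

For example, suppose that $\cP'$ is empty and that every prime in $\cP$ exceeds some large $w\ge J^4$. Taking $R=w^{2^{-k-1}}$ makes the first term $w^{-\Omega_k(J)}$.

\subsection{Proof outline}\label{sub:outline}
The usual route to shifted primes, as in \cite{FHK07,TT25}, is to restrict to differences divisible by every prime up to some $w$. The normalized von Mangoldt function is then within $w^{-\Omega(1)}$ of $1$ in the Gowers norm, so the weighted and unweighted counts of progressions agree up to this error. The product of the primes up to $w$ must stay below $N$, which forces $w\ll\log N$. In the range of Theorem~\ref{thm:main} the density of progressions can be as small as $\exp(-(\log N)^{\Omega(1)})$, and the error swamps the main term.

This loss comes entirely from congruence conditions. By work of Leng \cite{Len23} and of Matthiesen, Ter\"av\"ainen, and Wang \cite{MTW24}, the primes can be replaced by a sieve weight $\nu$ (corrected for a possible Siegel zero) with error $\exp(-(\log N)^{\Omega(1)})$. The difficulty is to pass from $\nu$ to $1$. Since $\nu$ vanishes on a residue class modulo the first prime beyond $w$, the norm of $1-\nu$ really is as large as $w^{-O(1)}$.

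Our observation is that the savings from different shifts multiply. Suppose that there are $J$ exceptions, with sieve weights $\nu_1,\ldots,\nu_J$. Then $\nu_1,\ldots,\nu_J$ all vanish at the differences of nearly all progressions in $A$, and so inserting the signed weight $\prod_i(1-\nu_i)$ barely changes the number of progressions. Proposition~\ref{prop:product} then bounds the density of progressions by $w^{-\Omega(J)}$. This contradicts Szemer\'edi's theorem once $J\log w$ is a large multiple of $L$.

To prove Proposition~\ref{prop:product}, we expand the Gowers norm into an alternating sum of $2^n$ Euler products. Sums of this kind appear as the modified singular series of Montgomery and Soundararajan \cite{MS04}. We view the sum as an $n$-fold mixed difference of an entire function of $n$ variables. The first order terms in each Euler factor cancel even at complex arguments, so this function is under control on a polydisc of large radius, and Cauchy's estimate gives the exponential decay.

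\subsection*{Notation}
Both $f\ll g$ and $f=O(g)$ mean $|f|\le Cg$ for a constant $C$, and $f=\Omega(g)$ means $f\ge cg$ for a constant $c>0$. From now on $k$ is fixed. All constants, and the meaning of ``large'', may depend on $k$. The letters $p$ and $q$ denote primes, $\Lambda$ is the von Mangoldt function, and $[X]$ is the set of positive integers up to $X$.

\subsection{Organization of paper}
Section~\ref{sec:product} contains the proof of Proposition~\ref{prop:product}. In Section~\ref{sec:deduction} we pass from primes to sieve weights and deduce Theorem~\ref{thm:transfer}. Three standard lemmas are proved in Appendix~\ref{sec:deferred}.

\section{Gowers norms of products of balanced sieve weights}\label{sec:product}

We need a sieve estimate which is uniform in the sieve dimension. Brun's pure sieve is enough, and the proof is given in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:brun}
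Let $M$ be large and let $\cK\subseteq[-M,M]^{k+1}$ be convex. Let $\cP$ be a set of primes up to $\exp((\log M)^{1/4})$. For $p\in\cP$, let $\Omega_p\subseteq(\Z/p\Z)^{k+1}$ have density $\rho_p\le(\log M)^{1/3}/p$. The number of $y\in\cK\cap\Z^{k+1}$ whose reduction modulo $p$ lies outside $\Omega_p$ for every $p\in\cP$ is
\[\vol(\cK)\prod_{p\in\cP}(1-\rho_p)+O\big(M^{k+1}\exp(-(\log M)^{1/2})\big).\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Write $\Psi=\prod_{i=1}^J(1-\nu_i)$ and $V=[J]\times\{0,1\}^k$. Then $|V|=n\le(\log M)^{1/3}$.

\smallskip
\noindent\textbf{Step 1: Reduction to Euler products.}
For $p\in\cP$, choose $(m,h)$ uniformly from $(\Z/p\Z)^{k+1}$. For $v=(i,\omega)\in V$, let $X_{v,p}$ be the indicator of the event $m+\omega\cdot h=c_{i,p}$. Given $s=(s_v)\in\C^V$, put $\sigma=\sum_vs_v$ and define the entire functions
\[\beta_p(s)=\Big(1-\frac1p\Big)^{-\sigma}\,\E\prod_{v\in V}(1-s_vX_{v,p}),\qquad F(s)=\prod_{p\in\cP}\beta_p(s).\]
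Let $\cK\subseteq[-M,M]^{k+1}$ be the convex set of real $(m,h)$ such that $1\le m+\omega\cdot h\le M$ for all $\omega\in\{0,1\}^k$. Expanding the definition of the norm gives
\[\norm{\Psi}_{U^k[M]}^{2^k}=M^{-k-1}\sum_{s\in\{0,1\}^V}(-1)^{\sigma}\sum_{(m,h)\in\cK\cap\Z^{k+1}}\ \prod_{(i,\omega)\colon s_{(i,\omega)}=1}\nu_i(m+\omega\cdot h).\]
For each $s$ we apply Lemma~\ref{lem:brun}, with $\Omega_p$ the union of the hyperplanes $\{X_{v,p}=1\}$ over those $v$ with $s_v=1$. This union has density at most $n/p$. The normalizing factors in \eqref{eq:nu} multiply the error by at most $(\log M)^n$, by Mertens' theorem, and there are $2^n$ choices of $s$. Therefore
\begin{equation}\label{eq:expansion}
\norm{\Psi}_{U^k[M]}^{2^k}\ll\bigg|\sum_{s\in\{0,1\}^V}(-1)^\sigma F(s)\bigg|+\exp\big(-\tfrac12(\log M)^{1/2}\big).
\end{equation}

\smallskip
\noindent\textbf{Step 2: Bounding $F$ on a polydisc.}
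Suppose that $|s_v|\le R$ for all $v$, so that $|\sigma|\le nR\le p$ for all $p\in\cP$.

First let $p\in\cP\setminus\cP'$. We have $\E X_{v,p}=1/p$. Consider distinct $v=(i,\omega)$ and $v'=(i',\omega')$. If $\omega=\omega'$, then $X_{v,p}X_{v',p}=0$ because $c_{i,p}\ne c_{i',p}$. If $\omega\ne\omega'$, then $(1,\omega)$ and $(1,\omega')$ are linearly independent modulo $p$, and so $\E X_{v,p}X_{v',p}=p^{-2}$. It follows that at most $2^k$ of the $X_{v,p}$ are ever nonzero simultaneously, and that two or more are nonzero with probability at most $n^2/p^2$. The difference
\[\prod_{v}(1-s_vX_{v,p})-\Big(1-\sum_vs_vX_{v,p}\Big)\]
vanishes outside the latter event and always has modulus at most $(1+R)^{2^k}$. Hence
\[\E\prod_v(1-s_vX_{v,p})=1-\frac{\sigma}{p}+O\bigg(\frac{n^2R^{2^k}}{p^2}\bigg).\]
Since $|\sigma|\le nR\le p$, we also have $(1-1/p)^{-\sigma}=1+\sigma/p+O(n^2R^2/p^2)$. The first order terms cancel in the product, leaving
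\[\beta_p(s)=1+O\big(J^2R^{2^k}/p^2\big).\]

Now let $p\in\cP'$. The product $\prod_v(1-s_vX_{v,p})$ equals $1$ outside an event of probability at most $n/p$, and its modulus never exceeds $(R+1)^n$. Thus
\[|\beta_p(s)|\le e^{2nR/p}\bigg(1+\frac{n(R+1)^n}{p}\bigg)\le\exp\bigg(\frac{3n(R+1)^n}{p}\bigg).\]
Multiplying over $p\in\cP$, we find that $|F(s)|\le\exp(O(\cE))$ whenever $\max_v|s_v|\le R$.

\smallskip
\noindent\textbf{Step 3: Cauchy's estimate.}
Applying the fundamental theorem of calculus in each variable gives
\[\sum_{s\in\{0,1\}^V}(-1)^\sigma F(s)=(-1)^n\int_{[0,1]^V}\bigg(\prod_{v\in V}\frac{\partial}{\partial s_v}\bigg)F(t)\,dt.\]
For $t\in[0,1]^V$, the polydisc of radius $R-1$ about $t$ lies in the region considered in Step 2. By Cauchy's estimate, the integrand has modulus at most $(R-1)^{-n}\exp(O(\cE))$. We insert this into \eqref{eq:expansion} and take $2^k$-th roots. As $n/2^k=J$, the proposition follows.
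\end{proof}

\section{Proof of Theorem~\ref{thm:transfer} given Proposition~\ref{prop:product}}\label{sec:deduction}

For $B\subseteq[M]$ and $\psi\colon[M]\to\C$, define the weighted count of progressions
\[\cT_B(\psi)=\frac1{M^2}\sum_{y,m\in[M]}\psi(m)\prod_{t=0}^{k-1}\one_B(y+tm).\]
This is linear in $\psi$, and it is nonnegative when $\psi$ is. We use the following two standard facts, proved in Appendix~\ref{sec:deferred}. The second is the averaging argument of Varnavides \cite{Var59}.

\begin{lemma}\label{lem:von-neumann}
We have $|\cT_B(\psi)|\ll\norm{\psi}_{U^k[M]}$. Moreover, if $M\ge2$, if $a,b$ are positive integers with $aM+b\le X$, and if $g\colon[X]\to\C$, then
\[|\cT_B(g(a\,\cdot+b))|\ll\frac{X\log M}{M}\norm{g}_{U^k[X]}.\]
\end{lemma}

\begin{lemma}\label{lem:varnavides}
Let $\delta\in(0,1]$ and $L=L_k(\delta/2)$. Then $L\ge1$. If $M\ge8e^L$ and $B\subseteq[M]$ satisfies $|B|\ge\frac34\delta M$, then $\cT_B(1)\ge e^{-4L}/16$.
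\end{lemma}

\subsection{From primes to sieve weights}\label{sub:primes}
We recall the models of \cite[Section~2]{TT25}. Given large $X$, let $z=\exp((\log X)^{1/10})$ and
\[\LC(m)=\prod_{p<z}\frac{p}{p-1}\one_{p\nmid m}.\]
For a suitable absolute constant $c_\ast>0$, there is at most one pair $(\chi,\beta)$ in which $\chi$ is a real primitive character of conductor $Q\le z$ and $\beta\in[1-c_\ast/\log z,1)$ is a zero of its $L$-function. If this pair exists, we put
\[\LS(m)=\LC(m)\big(1-\chi(m)m^{\beta-1}\big).\]
In that case $1-\beta\gg Q^{-1/2}(\log Q)^{-2}\gg1/Q$, by \cite[Chapter~14]{Dav00}. If the pair does not exist, we put $\LS=\LC$.

\begin{theorem}\label{thm:primes}
There is $c_0=c_0(k)\in(0,1/10)$ such that
\begin{equation}\label{eq:uniformity}
\norm{\Lambda-\LS}_{U^k[X]}\ll\exp(-(\log X)^{c_0}).
\end{equation}
If $(\chi,\beta)$ exists, then also
\begin{equation}\label{eq:correction}
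\norm{\LS-\LC}_{U^k[X]}\ll Q^{-c_0}.
\end{equation}
\end{theorem}

The estimate \eqref{eq:uniformity} is due to Leng \cite{Len23} and Matthiesen, Ter\"av\"ainen, and Wang \cite{MTW24}, and it rests on the inverse theorem of \cite{LSS24c}. The estimate \eqref{eq:correction} is \cite[Theorem~2.5]{TT25}.

For the rest of this section we set $c_1=c_0/2$. Given large $M$, we write
\begin{equation}\label{eq:parameters}
Y=\exp((\log M)^{c_1}),\qquad X=2YM,\qquad z=\exp((\log X)^{1/10}).
\end{equation}

\begin{lemma}\label{lem:to-sieve}
Let $M$ be large, let $B\subseteq[M]$, and let $a\in[Y]$ and $b\in[YM]$. Suppose that $am+b$ is not prime for any common difference $m$ of a $k$-term progression in $B$. Then
\[\cT_B(\LC(a\,\cdot+b))\le Y^{-1}.\]
\end{lemma}

\begin{proof}
Abbreviate $S(g)=\cT_B(g(a\,\cdot+b))$. By Lemma~\ref{lem:von-neumann} we have $|S(g)|\ll Y^2\norm{g}_{U^k[X]}$. Only proper prime powers contribute to $S(\Lambda)$, so $S(\Lambda)\ll X^{1/2}(\log X)/M\le M^{-1/3}$. Writing $Z=\exp((\log X)^{c_0})$, we deduce from \eqref{eq:uniformity} that
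\[S(\LS)\ll Y^2Z^{-1}.\]
If $(\chi,\beta)$ does not exist, this is a bound for $S(\LC)$.

Suppose that it exists and that $Q\le Z^{1/2}$. For every integer $u\ge2$ we have
\[1-\chi(u)u^{\beta-1}\ge1-2^{\beta-1}\gg1/Q.\]
By positivity, $S(\LC)\ll Q\,S(\LS)\ll Y^2Z^{-1/2}$. If instead $Q>Z^{1/2}$, then \eqref{eq:correction} gives $S(\LC)\ll Y^2Z^{-1}+Y^2Z^{-c_0/2}$. Since $\log Z\ge(\log Y)^2$, each of these bounds is less than $Y^{-1}$ for large $M$.
\end{proof}

Combining this lemma with Proposition~\ref{prop:product}, we show that a set which avoids many such families of differences has very few progressions of any kind.

\begin{proposition}\label{prop:few}
Let $M$ be large, let $B\subseteq[M]$, and let $1\le J\le(\log M)^{c_1/2}$. For $i\in[J]$, let $a_i\in[Y]$ and $b_i\in[YM]$ be coprime. Assume that $a_1,\ldots,a_J$ all have the same prime factors, and that $a_im+b_i$ is not prime for any $i\in[J]$ and any common difference $m$ of a $k$-term progression in $B$.

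Let $\cP=\{p<z\colon p\nmid a_1\}$ and let $c_{i,p}=-b_i/a_i\in\Z/p\Z$. Suppose that $R\ge2$ and that $p\ge2^kJR$ for all $p\in\cP$. Then, with $\cE$ as in \eqref{eq:E},
\[\cT_B(1)\ll(R-1)^{-J}\exp(O(\cE))+Y^{-1/2}.\]
\end{proposition}

\begin{proof}
Define $\nu_i$ by \eqref{eq:nu}. No prime factor of $a_i$ divides $a_im+b_i$, and hence $0\le\nu_i(m)\le\LC(a_im+b_i)$. Lemma~\ref{lem:to-sieve} gives $\cT_B(\nu_i)\le Y^{-1}$.

By Mertens' theorem we have $|1-\nu_i|\le\log M$. Telescoping therefore gives the pointwise bound
\[\bigg|1-\prod_{i=1}^J(1-\nu_i)\bigg|=\bigg|\sum_{i=1}^J\nu_i\prod_{i'<i}(1-\nu_{i'})\bigg|\le(\log M)^J\sum_{i=1}^J\nu_i.\]
Consequently
\[\cT_B(1)\le\bigg|\cT_B\bigg(\prod_{i=1}^J(1-\nu_i)\bigg)\bigg|+J(\log M)^JY^{-1}.\]
The last term is at most $Y^{-1/2}$, since $J\le(\log M)^{c_1/2}$. We bound the first term using Lemma~\ref{lem:von-neumann} and Proposition~\ref{prop:product}, noting that $z\le\exp((\log M)^{1/4})$ and $\exp(-(\log M)^{1/3})\le Y^{-1/2}$.
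\end{proof}

\subsection{Counting the exceptions}\label{sub:counting}
It remains to pass to a residue class in which the residues $c_{i,p}$ are distinct. For shifts there is one complication: an exceptional shift $q$ may not divide the modulus, since $p-q$ is never a positive multiple of $q$.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}(i) and (ii)]
Let $c=c_1/10$ and $w=(\log N)^{8c}$. We consider a collection of $J$ distinct exceptions, where $1\le J\le w^{1/4}$. In each of Steps 2--4 we obtain a bound which implies $J\ll L\le w^{1/8}$. The restriction $J\le w^{1/4}$ is therefore harmless for large $N$.

\smallskip
\noindent\textbf{Step 1: Passing to a residue class.}
Let $D$ be a positive integer with $\log D\ll w$, and put $M=\lceil N/D\rceil$. By the pigeonhole principle, there is $r\in[D]$ such that
\[B=\{y\in[M]\colon D(y-1)+r\in A\}\]
has at least $\delta N/D\ge\frac34\delta M$ elements. A progression in $B$ with difference $m$ gives a progression in $A$ with difference $Dm$.

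Since $8c<c_1$, for large $N$ the parameters \eqref{eq:parameters} satisfy
\[D\le Y,\qquad N\le YM,\qquad J\le(\log M)^{c_1/2},\qquad e^{4L}\le Y^{1/4}.\]
By Lemma~\ref{lem:varnavides}, whenever Proposition~\ref{prop:few} applies to $B$ we obtain
\begin{equation}\label{eq:key}
J\log(R-1)\ll L+\cE.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Multipliers.}
Let $j_1,\ldots,j_J\le H$ be exceptional multipliers. Set
\[W=\prod_{p\le w}p\cdot\prod_ij_i\cdot\prod_{i<i'}|j_i-j_{i'}|,\qquad D=W^2,\qquad a_i=D/j_i,\qquad b_i=1.\]
Then $\log D\ll w+J^2\log H\ll w$, and each $a_i$ has the same prime factors as $W$. If $a_im+1$ is a prime $p$, then $Dm=j_i(p-1)$. So $m$ is not the difference of a progression in $B$.

Every $p\in\cP$ exceeds $w$. The residues $c_{i,p}=-j_i/D$ are distinct, because $p\nmid W$. Take $R=w^{2^{-k-1}}$. Then $2^kJR\le w$ and
\[\cE\le J^2w^{1/2}\sum_{p>w}p^{-2}\ll1.\]
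Thus \eqref{eq:key} gives $J\ll L/\log w\ll L/\log\log N$, which proves (i).

\smallskip
\noindent\textbf{Step 3: Shifts in a dyadic interval.}
Let $\cQ=\{q_1,\ldots,q_J\}\subseteq I$ be a set of exceptional shifts. Let $D$ be the product of the primes outside $\cQ$ which are at most $w$ or divide some $q_i-q_{i'}$ with $i\ne i'$. As $I$ has length at most $H$, we again have $\log D\ll w+J^2\log H\ll w$.

Take $a_i=D$ and $b_i=q_i$, which are coprime. If $Dm+q_i$ is a prime $p$, then $Dm=p-q_i$, so $m$ is not the difference of a progression in $B$. By the choice of $D$,
\begin{equation}\label{eq:sieving-primes}
\cP\subseteq\cQ\cup(w,\infty)\qquad\text{and}\qquad\cP'\subseteq\cQ.
\end{equation}

Now suppose that $\cQ\subseteq(x,2x]$. We claim that
\begin{equation}\label{eq:dyadic}
J\log(2+u)\ll L,\qquad\text{where }u=\min(x/J,w).
\end{equation}
Chebyshev's bound gives $x\gg J\log(2J)$. Hence if $u$ is bounded by a constant, then so is $J$, and \eqref{eq:dyadic} is trivial. We may therefore assume that $u$ is large.

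Any two elements of $\cQ$ differ by less than $x$, so $\cP'$ is empty. Take $R=u^{2^{-k-1}}$. Then $R\ge2$ and $2^kJR\le\min(x,w)$, while \eqref{eq:sieving-primes} gives
\[\cE\ll J^2u^{1/2}\Big(\frac{J}{x^2}+\frac1w\Big)\le Ju^{-3/2}+1\ll J.\]
So \eqref{eq:key} yields $J\log u\ll L+J$, and \eqref{eq:dyadic} follows because $u$ is large.

In particular $J\ll L$, and therefore $x/J\gg x/L$. Since $\log w=8c\log\log N$, we have
\[\log(2+u)\gg\log(2+\min(x/L,\log N)).\]
Together with \eqref{eq:dyadic}, this proves the second assertion of (ii).

\smallskip
\noindent\textbf{Step 4: Large shifts.}
Let $J=\lceil C_0L\rceil$ for a large constant $C_0$, and let $n=2^kJ$. Suppose that $I$ contains a set $\cQ$ of $J$ exceptional shifts, each exceeding $6^n$. Choose $D$, $a_i$, and $b_i$ as in Step 3, so that \eqref{eq:sieving-primes} holds, and take $R=4$. Every prime in $\cP$ exceeds $\min(w,6^n)\ge4n$, and
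\[\cE\ll J^2\Big(\frac1w+\frac{J}{6^{2n}}\Big)+n5^n\cdot\frac{J}{6^n}\ll1.\]
By \eqref{eq:key} we get $J\ll L$, with an implied constant independent of $C_0$. This is a contradiction if $C_0$ is large enough.

So $I$ contains $O(L)$ exceptional shifts exceeding $6^n$. The remaining ones lie in $O(n)=O(L)$ dyadic intervals, and by Step 3 each such interval contains $O(L)$ of them. The total is $O(L^2)$, which completes the proof of (ii).
\end{proof}

\subsection{Sets with many exceptional shifts}\label{sub:lower}
For the converse we extend a progression-free set periodically.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}(iii)]
We may assume that $\cQ$ is nonempty. Let $P=\prod_{q\in\cQ}q$ and $P'=\lceil P/2\rceil$. Then
\[P'<P\le\exp(L_k(4\delta))\le e^L\le N.\]
By the definition of $L_k$, there is $B\subseteq[P']$ with no $k$-term progression and with $|B|\ge4\delta P'\ge2\delta P$. Let $A=(B+P\Z)\cap[N]$, so that $|A|\ge\lfloor N/P\rfloor|B|\ge\delta N$.

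Consider a $k$-term progression in $A$ with difference $m$, and let $b_0,\ldots,b_{k-1}\in B$ be the residues of its terms. Each integer $b_t-2b_{t+1}+b_{t+2}$ is a multiple of $P$ of absolute value at most $2(P'-1)<P$, so it is zero. Thus $b_0,\ldots,b_{k-1}$ is a progression in $B$, and it must be constant. It follows that $P$ divides $m$. For each $q\in\cQ$, the number $m+q$ is then a multiple of $q$ larger than $q$, and hence is not prime.
\end{proof}

\appendix

\section{Deferred lemmas}\label{sec:deferred}

We start with the sieve estimate.

\begin{proof}[Proof of Lemma~\ref{lem:brun}]
Let $d=k+1$, $z_0=\exp((\log M)^{1/4})$, and $\ell=\lceil(\log M)^{1/2}\rceil$. For $T\subseteq\cP$, let $\mathcal{N}_T$ be the number of points of $\cK\cap\Z^d$ which reduce into $\Omega_p$ for every $p\in T$. Write $\rho_T=\prod_{p\in T}\rho_p$ and $r_T=\prod_{p\in T}p$. By the Bonferroni inequalities, the required count lies between the sums $\sum_{|T|\le\ell'}(-1)^{|T|}\mathcal{N}_T$ for $\ell'=\ell-1$ and $\ell'=\ell$.

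If $|T|\le\ell$, then $r_T\le z_0^\ell=M^{o(1)}$. Each residue class modulo $r_T$ contains $\vol(\cK)r_T^{-d}+O(M^{d-1})$ points of $\cK$; see \cite[Appendix~A]{GT10}. The Chinese remainder theorem then gives
\[\mathcal{N}_T=\vol(\cK)\rho_T+O(r_T^dM^{d-1}).\]
There are at most $z_0^\ell$ such sets $T$, so the errors sum to $O(M^{d-1/2})$.

By the Bonferroni inequalities for independent events, $\prod_p(1-\rho_p)$ lies between the two sums $\sum_{|T|\le\ell'}(-1)^{|T|}\rho_T$. These two sums differ by at most
\[\frac1{\ell!}\Big(\sum_{p\in\cP}\rho_p\Big)^\ell\le\bigg(\frac{O((\log M)^{1/3}\log\log M)}{\ell}\bigg)^\ell\le e^{-\ell}.\]
The lemma follows.
\end{proof}

Next we prove the generalized von Neumann inequality.

\begin{proof}[Proof of Lemma~\ref{lem:von-neumann}]
Regard $[M]$ as a subset of $G=\Z/kM\Z$, and extend $\one_B$ and $\psi$ by zero. There is no wraparound, so
\[\cT_B(\psi)=k^2\,\E_{y,m\in G}\psi(m)\prod_{t=0}^{k-1}\one_B(y+tm).\]
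Substitute $m=\sum_{i=0}^{k-1}m_i$ and $y=y'-\sum_{i=0}^{k-1}im_i$, with $y',m_0,\ldots,m_{k-1}$ independent and uniform in $G$. The factor $\one_B(y+tm)$ then does not depend on $m_t$. One application of the Cauchy--Schwarz inequality for each $t$ removes these factors, and bounds the average by the normalized $U^k$-norm of $\psi$ on $G$. A cube in $G$ with all vertices in $[M]$ is also a cube in $\Z$, so this norm is at most $\norm{\psi}_{U^k[M]}$. This proves the first claim.

For the second, let $P=\{am+b\colon m\in[M]\}\subseteq[X]$. By Fourier inversion,
\[\one_P(u)=\int_0^1\widehat{\one_P}(\theta)e^{2\pi i\theta u}\,d\theta,\qquad\text{where}\qquad\int_0^1|\widehat{\one_P}(\theta)|\,d\theta\ll\log M.\]
The norm $U^k(\Z)$ is unchanged by multiplication by a linear phase, and hence
\[\norm{g(a\,\cdot+b)\one_{[M]}}_{U^k(\Z)}=\norm{g\one_P}_{U^k(\Z)}\ll(\log M)\norm{g\one_{[X]}}_{U^k(\Z)}.\]
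Normalizing costs a factor $(X/M)^{(k+1)/2^k}\le X/M$. The second claim now follows from the first.
\end{proof}

We finish with the lower bound for the number of progressions.

\begin{proof}[Proof of Lemma~\ref{lem:varnavides}]
Let $M_0=e^L$, which is an integer satisfying $r_k(M_0)<\delta M_0/2$. This forces $M_0\ge k$ and so $r_k(M_0)\ge2$. Therefore $M_0>4/\delta$, and in particular $L\ge1$.

Fix a positive integer $v\le M/(4M_0)$. At most $5M/4$ of the progressions $y+v\cdot[M_0]$, with $y\in\Z$, meet $[M]$. Their intersections with $B$ have total size $M_0|B|\ge\frac34\delta MM_0$. Those intersections with fewer than $\delta M_0/2$ elements contribute at most $\frac58\delta MM_0$ to this total. So for at least $\delta M/8$ values of $y$ the intersection has at least $\delta M_0/2$ elements, and hence contains a $k$-term progression.

There are at least $M/(8M_0)$ choices of $v$, and a given $k$-term progression arises from at most $M_0^2$ pairs $(y,v)$. Therefore
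\[\cT_B(1)\ge\frac{\delta}{64M_0^3}\ge\frac1{16M_0^4}.\qedhere\]
\end{proof}

\end{document}
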